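\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[textwidth=14.5cm, textheight=22cm]{geometry}
\usepackage[bookmarksnumbered]{hyperref}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
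\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OF}{\mathcal{O}_{\mathcal{F}}}
\newcommand{\etf}{\widetilde{E}\mathcal{F}}
\newcommand{\dAd}{d\mathcal{A}_{dual}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Rational $SO(2)$--Equivariant Spectra by Excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

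\begin{abstract}
\noindent
We give a short proof of the theorem of Barnes, Greenlees, K\k{e}dziorek and
Shipley that rational $SO(2)$--spectra and their algebraic model are related by
symmetric monoidal Quillen equivalences. One excision argument identifies the
compact objects on both sides with the same glued category. On the topological
side its main hypothesis is the description of the rational Burnside ring of a
cyclic group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\paragraph{Algebraic models}
For a compact Lie group $G$, the equivariant cohomology theories with values in
rational vector spaces are represented by rational $G$--spectra. Greenlees has
conjectured that the homotopy theory of these spectra is that of differential
objects in an abelian category $\cA(G)$ which is small enough to calculate in.
If such a model is to say anything about products, it must also match the smash
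product with a tensor product. Our subject is the proof of this multiplicative
statement for the circle.

\bigskip
\paragraph{The circle group}
The following is the main theorem of Barnes, Greenlees, K\k{e}dziorek and
Shipley \cite{BGKS}. We give a new proof of it.

\begin{thm}
A zig-zag of symmetric monoidal Quillen equivalences joins the model category
of rational $SO(2)$--spectra to the algebraic model $d\cA(SO(2))_{dual}$. In
particular, there is an equivalence of symmetric monoidal categories between
the homotopy category of rational $SO(2)$--spectra and the derived category
$D(\cA(SO(2)))$.
\end{thm}

The two model categories are the ones used in \cite{BGKS}, and are recalled in
Subsections \ref{subsec:model} and \ref{subsec:spectra}. Every left adjoint in
our zig-zag is strong symmetric monoidal.

\bigskip
\paragraph{Rings and modules}
We first prove that the underlying symmetric monoidal $\infty$--categories are
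equivalent. This matches their $\infty$--categories of associative algebras,
of $E_\infty$--algebras, and of modules over corresponding algebras. It says
nothing about strictly commutative orthogonal ring spectra, which carry more
structure than $E_\infty$--algebras in this sense.

\bigskip
\paragraph{Contribution of this paper}
Greenlees \cite{Gre99} constructed $\cA(SO(2))$ and compared the homotopy
categories, and Shipley \cite{Shi02} gave a Quillen equivalence. Barnes
\cite{Bar16} then found a monoidal model structure on the algebraic side, which
made the theorem above possible.

The proof in \cite{BGKS} starts from the Tate square, which expresses the
sphere in terms of $DE\cF_+$ and $\etf$. It passes to a cellularized category
of diagrams of modules, takes fixed points, and moves to chain complexes using
\cite{Shi07}. It then proves formality for the resulting ring and its
localization at Euler classes, and identifies the cellularization with the
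algebraic model by a theorem of \cite{Bar16}. The related treatments
\cite{GS18, BG20, BGPW, Gre25} also pass through categories of diagrams built
from the Tate square. Rewriting this argument in $\infty$--categories would
remove its point-set difficulties. It would leave the fixed point equivalence,
the formality of the diagram, and the identification of the cellularization.

The proof given here does without those three steps. We calculate neither
$DE\cF_+$ nor the Tate spectrum, and we use no Adams spectral sequence. All
that remains of formality is that $C^*(BSO(2);\Q)$ is free on one generator.
From \cite{Gre99, Bar16} we take only the existence of the model structures,
and we use no result of \cite{BGKS}.

Our other inputs are classical facts of equivariant stable homotopy theory and
general results on $\infty$--categories, each stated where it is needed. One of
the latter is recent. Arakawa \cite{Ara26} has shown that a combinatorial
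symmetric monoidal model category is determined, up to a zig-zag, by its
symmetric monoidal $\infty$--category. We use this only in Section
\ref{sec:monoidal}, after the monoidal comparison has been made, in order to
express it in model categories. The price is that the middle terms of our
zig-zag are not explicit, as those of \cite{BGKS} are.

\bigskip
\paragraph{The excision square}
Let $\cY$ be the $\infty$--category of compact rational $SO(2)$--spectra, and
$\cI$ the ideal generated by the orbits with finite isotropy. Geometric fixed
points for the finite subgroups give a functor $F$ from $\cY$ to
$\cB=\prod_{n\geqslant 1}\Perf(\Q[c])$. It takes $\cI$ into the ideal $\cJ$
generated by the residue fields, so there is a square
\[
\xymatrix{
\cY \ar[r] \ar[d]_F & \cY/\cI \ar[d] \\
\cB \ar[r] & \cB/\cJ
}
\]
of symmetric monoidal functors. Two observations now do the work.

First, $\cY$ embeds in the pullback as soon as $F$ is bijective on maps from
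the generators of $\cI$ to the unit. For the orbit $SO(2)/C_m$ this says that
the marks identify the rational Burnside ring of $C_m$ with $\prod_{n\mid m}\Q$.
Second, $\cY/\cI$ is $\Perf(\Q)$, which is initial among rational tensor
categories. There is therefore only one possibility for the right hand functor,
and no gluing datum has to be calculated. The same two observations apply to
the algebraic model, and lead to the same category.

Squares of this kind are not new. They go back to the excision theorem of
Thomason and Trobaugh \cite{TT}. Krause \cite{Kra20} used them for compact
$G$--spectra with $G$ finite, and Naumann, Pol and Ramzi \cite{NPR} proved a
general symmetric monoidal version. Our Lemma \ref{lem:excision} is the easy
half of such a result, and we prove it in full. Balchin, Roitzheim and
Williamson \cite{BRW} prove uniqueness theorems by gluing, subject to a
compatibility between gluing functors. What we add is the use of the square on
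both sides of the comparison, in a form where that compatibility is automatic.

\bigskip
\paragraph{Summary of the comparison}
The upper row below consists of model categories and the lower row of
symmetric monoidal $\infty$--categories. Here $\cM$ is the model category of
rational $SO(2)$--spectra and $\cR_0$ is a subcategory of the pullback just
described. We establish the lower row first.
\[
\xymatrix@C=6.5pc@R=2.5pc{
\cM \ar@{|->}[d]
& \cP \ar[l]_-{\text{Lemma \ref{lem:combinatorial}}}
  \ar@{<->}[r]^-{\text{Theorem \ref{thm:arakawa}}}_-{\text{zig-zag}}
& \dAd \ar@{|->}[d] \\
\cC \ar@{-}[r]^-{\simeq}_-{\text{Proposition \ref{prop:spectra}}}
& \Ind(\cR_0) \ar@{-}[r]^-{\simeq}_-{\text{Proposition \ref{prop:algebra}}}
& \cD
}
\]

\bigskip
\paragraph{Notation}
We put $\T=SO(2)$ and let $C_n$ be its subgroup of order $n$. Gradings are
homological. In a stable $\infty$--category, $\map(X,Y)$ is the mapping
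spectrum and $[X,Y]_*$ its homotopy. We write $\thick(K)$ and $\Loc(K)$ for the
thick and the localizing subcategory generated by $K$. The compact objects of
$\cX$ form $\cX^\omega$, the unit is $\unit$, and the dual of $X$ is $X^\vee$.

If $\cN$ is a symmetric monoidal model category with cofibrant unit, then
$\cN_\infty$ is the symmetric monoidal $\infty$--category obtained by inverting
the weak equivalences between cofibrant objects \cite[Section 4.1.7]{HA}. Its
homotopy category is that of $\cN$, with the derived tensor product.

\section{The algebraic model}\label{sec:model}

We begin with the definition of the algebraic model. We then prove the two
facts about it that we need: a formula for maps out of the unit, and the
existence of a simple set of compact generators. The objects that occur are all
taken from \cite{Gre99}.

\subsection{The category and its model structures}\label{subsec:model}

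Let $c$ have degree $-2$, and let $\OF=\prod_{n\geqslant 1}\Q[c]$ be the
product in graded rings. Write $e_n$ for the idempotent of the $n$th factor.
For an $\OF$--module $N$, inverting the Euler classes means forming
\[
\cE^{-1}N=\colim_m\Big(\bigoplus_{n\leqslant m}e_nN[c^{-1}]
\ \oplus\ (1-e_1-\dots-e_m)N\Big).
\]
This functor is exact, and $N\to\cE^{-1}N$ is an isomorphism if $c$ acts
invertibly on every $e_nN$. Put $t=\cE^{-1}\OF$. Then
$\cE^{-1}N=t\otimes_{\OF}N$ and
$t/\OF=\bigoplus_n\Q[c,c^{-1}]/\Q[c]$.

\begin{definition}
An object of $d\cA=d\cA(\T)$ is a triple $Y=(N,U,\beta)$. It consists of a
differential graded $\OF$--module $N$ (the \textbf{nub}), a rational chain
complex $U$ (the \textbf{vertex}), and a map $\beta\colon N\to t\otimes U$ of
differential graded $\OF$--modules for which $\cE^{-1}\beta$ is invertible. A
morphism is a pair $(\theta,\phi)$ of maps of nubs and vertices that commutes
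with the structure maps. The objects with zero differential form the abelian
category $\cA$.
\end{definition}

The tensor product has nub $N\otimes_{\OF}N'$ and vertex $U\otimes U'$, and its
unit is $S^0=(\OF\to t\otimes\Q)$. Colimits, kernels and homology are formed on
nubs and vertices. The category $d\cA$ is the pseudo-pullback of differential
graded $\OF$--modules and $\Q$--modules over differential graded $t$--modules,
along two left adjoints. It is therefore locally presentable
\cite[Proposition 5.5.3.13]{HTT}.

\begin{theorem}[{\cite[Appendix B]{Gre99}, \cite[Section 6]{Bar16}}]
The quasi-isomorphisms are the weak equivalences of two model structures on
$d\cA$. In the \textbf{injective} structure the cofibrations are the
monomorphisms. The \textbf{dualizable} structure $\dAd$ is cofibrantly
generated and symmetric monoidal, with generating cofibrations
$S^{j-1}\otimes P\to D^j\otimes P$ for $j\in\Z$ and $P$ dualizable in $\cA$.
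\end{theorem}

Here $S^{j-1}$ is $\Q$ in degree $j-1$ and $D^j$ is its cone. Thus $\dAd$ is
combinatorial, and every dualizable object of $\cA$, including the unit, is
cofibrant. We write
\[
\cD=(\dAd)_\infty .
\]
This is a presentably symmetric monoidal $\infty$--category. The injective
structure has the same weak equivalences, and shows that $\cD$ is stable, that
short exact sequences give cofibre sequences, and that direct sums give
coproducts.

\subsection{Maps out of the unit}

For $Y=(N,U,\beta)$ define
\[
\delta_Y\colon N\oplus U\lra t\otimes U,\qquad
(y,u)\longmapsto\beta(y)-1\otimes u,
\]
and let $h(Y)=\Sigma^{-1}\Cone(\delta_Y)$. The functor $h$ preserves direct
sums and quasi-isomorphisms. The subcomplex $\ker\delta_Y$ of $h(Y)$ is the
complex of graded maps from $S^0$ to $Y$.

\begin{lemma}\label{lem:unit}
There is a natural isomorphism $[S^0,Y]_*\cong H_*h(Y)$, which takes a morphism
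$S^0\to Y$ of $d\cA$ to the class of the corresponding cycle of
$\ker\delta_Y$. In particular $S^0$ is compact in $\cD$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is fibrant in the injective structure. Then $[S^0,Y]_*$
is the group of chain homotopy classes, which is $H_*(\ker\delta_Y)$. So it is
enough to show that $\delta_Y$ is surjective.

Take $x\in t\otimes U$ of degree $j$, and let $b$ generate $D^j$ in degree $j$.
Form
\[
Y'=\big(N\oplus(\OF\otimes D^j),\ U\oplus D^j,\ \beta'\big),
\]
where $\beta'$ extends $\beta$ and $\beta'(1\otimes b)=x+1\otimes b$. The map
$\cE^{-1}\beta'$ is triangular with invertible diagonal entries, so $Y'$ lies
in $d\cA$. The inclusion $Y\to Y'$ is a monomorphism and a quasi-isomorphism,
and hence has a retraction $(\theta,\phi)$. Now
$\beta\theta(1\otimes b)=x+1\otimes\phi(b)$, that is,
$x=\delta_Y(\theta(1\otimes b),\phi(b))$.
\end{proof}

\subsection{The cells}

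Let $\Q_n=e_n\OF/ce_n\OF$ and $\tau_n=(\Q_n\to0)$. Let $S^{-\nu_n}$ and
$S^{\nu_n}$ be the objects with vertex $\Q$ whose nubs are the submodules
$(1-e_n)\OF\oplus c\,e_n\OF$ and $(1-e_n)\OF\oplus c^{-1}e_n\OF$ of $t$. These
two objects are inverse to each other under the tensor product, and so are
cofibrant. There are short exact sequences
\begin{equation}\label{eq:spheres}
0\to S^{-\nu_n}\to S^0\to\tau_n\to0,
\qquad
0\to S^0\to S^{\nu_n}\to\Sigma^2\tau_n\to0,
\end{equation}
in which the two inclusions are dual maps.

\begin{lemma}\label{lem:cells}
The following hold in $\cD$.
\begin{enumerate}
\item The object $\tau_n$ is dualizable, $\tau_n^\vee\simeq\Sigma\tau_n$, and
$\tau_m\otimes\tau_n\in\thick(\tau_n)$.
\item For $Y=(N,U,\beta)$, we have $[\tau_n,Y]_*=0$ if and only if $c$ acts
invertibly on $e_nH_*(N)$.
\item The objects $S^0$ and $\tau_n$, for $n\geqslant1$, generate $\cD$.
\end{enumerate}
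\end{lemma}

\begin{proof}
The first two claims of (1) follow from \eqref{eq:spheres}. Tensoring with
$S^{-\nu_n}$ replaces the summand $e_nN$ of a nub by $\Sigma^{-2}e_nN$, and
changes neither the other summand nor the vertex. It therefore preserves
quasi-isomorphisms, and the derived product $\tau_n\otimes Y$ is the cofibre of
the map $S^{-\nu_n}\otimes Y\to Y$. Since $S^{-\nu_m}\otimes\tau_n$ is a shift
of $\tau_n$, this gives the last claim of (1).

By (1), $[\tau_n,Y]_*$ vanishes exactly when $[S^0,\tau_n\otimes Y]_*$ does.
By Lemma \ref{lem:unit} this happens exactly when
$h(S^{-\nu_n}\otimes Y)\to h(Y)$ is a quasi-isomorphism. That map is the
identity on $U$, on $t\otimes U$ and on $(1-e_n)N$, and on what remains it is
$c\colon\Sigma^{-2}e_nN\to e_nN$. This proves (2).

Suppose that $[\tau_n,Y]_*=0$ for all $n$. By (2), the map $N\to\cE^{-1}N$ is a
quasi-isomorphism, and hence so is $\beta$. It follows that the projection
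$h(Y)\to U$ is a quasi-isomorphism. If also $[S^0,Y]_*=0$, then $U$ is acyclic,
and so is $N\simeq t\otimes U$. This proves (3).
\end{proof}

\section{Recognizing a glued category}\label{sec:recognition}

In this section we build a symmetric monoidal $\infty$--category $\cR_0$ from
perfect modules over $\Q$ and $\Q[c]$. We then give three conditions under
which the compact objects of a given category are equivalent to $\cR_0$. The
argument is formal, and mentions neither spectra with a group action nor $\cA$.

A \textbf{tensor category} will mean an essentially small stable symmetric
monoidal $\infty$--category whose product is exact in each variable. A
\textbf{tensor functor} is an exact symmetric monoidal functor, and an
\textbf{ideal} is a thick subcategory closed under tensoring with arbitrary
objects. We call a category \textbf{rational} if $[\unit,\unit]_0$ is a
$\Q$--algebra.

\subsection{Categories generated by the unit}

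We recall multiplicative Morita theory \cite[Section 4.8.5]{HA}. Let $A$ be an
$E_\infty$--ring and $\cY$ an idempotent complete tensor category. Equivalence
classes of tensor functors $\Perf(A)\to\cY$ correspond to homotopy classes of
$E_\infty$--maps $A\to\map(\unit,\unit)$. If the map is an equivalence, the
functor is fully faithful with image $\thick(\unit)$.

Let $\Lambda$ be the free $E_\infty$--algebra over $\Q$ on a class $c$ of
degree $-2$. Symmetric groups are rationally acyclic, so $\pi_*\Lambda=\Q[c]$.

\begin{lemma}\label{lem:morita}
Let $\cY$ be a rational, idempotent complete tensor category.
\begin{enumerate}
\item Up to monoidal equivalence, there is exactly one tensor functor
$\Perf(\Q)\to\cY$.
\item If $[\unit,\unit]_*\cong\Q[c]$ as graded rings, then
$\thick(\unit)\simeq\Perf(\Lambda)$ as tensor categories.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $\Q$ is the initial rational $E_\infty$--ring. For (2), a
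representative of $c$ gives a map $\Lambda\to\map(\unit,\unit)$, and this is an
isomorphism on homotopy.
\end{proof}

Let $\kappa$ be the cofibre of $c\colon\Sigma^{-2}\Lambda\to\Lambda$, so that
$\kappa^\vee\simeq\Sigma\kappa$. Any $\Lambda$--module $M$ whose homotopy is
$\Q$ in degree $0$ is equivalent to $\kappa$, because a generator
$\Lambda\to M$ extends over $\kappa$.

\subsection{Excision}

We use the following description of Verdier quotients
\cite[Theorems I.3.3 and I.3.6]{NS18}. If $\cI$ is an ideal in a tensor
category $\cY$, then $\cY\to\cY/\cI$ is a tensor functor, and is universal
among those that annihilate $\cI$. Maps from $x$ to $y$ in the quotient are the
filtered colimit of $\map(x,\cofib(k\to y))$ over $(k\to y)\in\cI_{/y}$.
Equivalently, the canonical sequence
\begin{equation}\label{eq:verdier}
\colim_{(k\to y)\in\cI_{/y}}\map_{\cY}(x,k)\lra\map_{\cY}(x,y)\lra
\map_{\cY/\cI}(x,y)
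\end{equation}
is a cofibre sequence.

\begin{definition}
Let $\cB=\prod_{n\geqslant1}\Perf(\Lambda)$. Let $\kappa_n\in\cB$ be $\kappa$
in the $n$th factor and zero in the others, and let
$\cJ=\thick(\kappa_n\mid n\geqslant1)$.
\end{definition}

Since each factor of $\cB$ is generated by its unit, $\kappa_n\otimes b$ lies
in $\thick(\kappa_n)$ for every $b\in\cB$. Hence $\cJ$ is an ideal.

\begin{lemma}\label{lem:excision}
Let $\cY$ be an idempotent complete tensor category in which every object is
dualizable, and let $\cI$ be an ideal in $\cY$. Let $F\colon\cY\to\cB$ be a
tensor functor with $\thick(F\cI)=\cJ$, such that
$\map(k,\unit)\to\map(Fk,\unit)$ is an equivalence for all $k\in\cI$. Then $F$
restricts to an equivalence $\cI\simeq\cJ$, and the tensor functor
\[
\cY\lra\cB\times_{\cB/\cJ}\cY/\cI
\]
is fully faithful.
\end{lemma}

\begin{proof}
Let $k\in\cI$ and $x\in\cY$. The dual $k^\vee$ is a retract of
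$k^\vee\otimes k\otimes k^\vee$, so lies in $\cI$. We have
\[
\map(k,x)\simeq\map(k\otimes x^\vee,\unit),\qquad
\map(x,k)\simeq\map(x\otimes k^\vee,\unit),
\]
and $F$ respects these equivalences. Thus $F$ is an equivalence on all mapping
spectra whose source or target is in $\cI$. In particular it is fully faithful
on $\cI$. As $\cI$ is idempotent complete, its essential image is thick, and so
equals $\cJ$. It also follows that $\cI_{/y}\to\cJ_{/Fy}$ is an equivalence for
every $y\in\cY$.

Now consider the square
\[
\xymatrix{
\map_{\cY}(x,y) \ar[r] \ar[d] & \map_{\cY/\cI}(x,y) \ar[d] \\
\map_{\cB}(Fx,Fy) \ar[r] & \map_{\cB/\cJ}(Fx,Fy).
}
\]
By \eqref{eq:verdier}, the map between the fibres of the rows is
\[
\colim_{(k\to y)\in\cI_{/y}}\map(x,k)\lra
\colim_{(j\to Fy)\in\cJ_{/Fy}}\map(Fx,j).
\]
We have just seen that $F$ identifies both the indexing categories and the
terms. So the square is a pullback, which is the assertion.
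\end{proof}

\subsection{The recognition theorem}

Lemma \ref{lem:morita} provides a tensor functor $\Perf(\Q)\to\cB$, and we use
its composite with $\cB\to\cB/\cJ$ in the next definition.

\begin{definition}
Let $\cR=\cB\times_{\cB/\cJ}\Perf(\Q)$. Let $\cR_0$ be the thick subcategory of
$\cR$ generated by the unit and the objects $(j,0)$ for $j\in\cJ$.
\end{definition}

The objects $(j,0)$ form an ideal of $\cR$, so $\cR_0$ is a tensor subcategory.

\begin{theorem}\label{thm:recognition}
Let $\cX$ be a rational, stable, presentably symmetric monoidal
$\infty$--category, and $K$ a set of objects of $\cX$. Assume the following.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item The unit is compact, the objects of $K$ are dualizable, and
$K\cup\{\unit\}$ generates $\cX$. For $k,k'\in K$ we have
$k\otimes k'\in\thick(K)$.
\item There is a map $\unit\to L$ with fibre in $\Loc(K)$, such that
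$[k,L]_*=0$ for $k\in K$ and $[\unit,L]_*$ is $\Q$ in degree $0$.
\item There is a tensor functor $F\colon\cX^\omega\to\cB$ with
$\thick(FK)=\cJ$, such that $[k,\unit]_*\to[Fk,\unit]_*$ is bijective for
$k\in K$.
\end{enumerate}
Then there is a symmetric monoidal equivalence $\cX\simeq\Ind(\cR_0)$. It takes
$k\in\thick(K)$ to $(Fk,0)$.
\end{theorem}

\begin{proof}
Since the unit is compact, dualizable objects are compact. So by (R1),
$\cY=\cX^\omega$ is equal to $\thick(K\cup\{\unit\})$. It is an idempotent
complete tensor category of dualizable objects, and $\cI=\thick(K)$ is an ideal
in it. Moreover $\cX\simeq\Ind(\cY)$ as symmetric monoidal $\infty$--categories
\cite[Corollary 4.8.1.14]{HA}. We must show that $\cY\simeq\cR_0$.

We first identify $\cY/\cI$. The fibre $E$ of $\unit\to L$ lies in
$\Loc(K)=\Ind(\cI)$, so it is the colimit of the filtered diagram $\cI_{/E}$.
As $\map(k,L)=0$ for $k\in\cI$, we have $\cI_{/E}\simeq\cI_{/\unit}$. By
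\eqref{eq:verdier} and the compactness of the unit,
\[
\map_{\cY/\cI}(\unit,\unit)\simeq
\cofib\big(\map(\unit,E)\to\map(\unit,\unit)\big)\simeq\map(\unit,L)\simeq\Q.
\]
Hence the composite $\Perf(\Q)\to\cY\to\cY/\cI$ is fully faithful. Its
essential image is thick and contains the unit, which generates $\cY/\cI$. It
is therefore an equivalence.

Under this equivalence, the functor $\cY/\cI\to\cB/\cJ$ induced by $F$ becomes
\[
\Perf(\Q)\lra\cY\overset{F}{\lra}\cB\lra\cB/\cJ .
\]
By Lemma \ref{lem:morita}(1) applied to $\cB$, this is monoidally equivalent to
the functor used to define $\cR$. Thus
$\cB\times_{\cB/\cJ}\cY/\cI\simeq\cR$.

The bijectivity in (R3) extends from $K$ to $\thick(K)$, so Lemma
\ref{lem:excision} gives a fully faithful tensor functor $\cY\to\cR$. It takes
$k\in\cI$ to $(Fk,0)$, and every $(j,0)$ arises in this way. Its essential
image is thick, because $\cY$ is idempotent complete, and is generated by the
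unit and the image of $\cI$. So the essential image is $\cR_0$.
\end{proof}

\section{Identifying the two categories}\label{sec:identify}

We now check the three conditions of Theorem \ref{thm:recognition}, first for
spectra and then for the algebraic model. The two verifications are independent
of each other.

\subsection{Recognizing spectra}\label{subsec:spectra}

Let $\cM=L_{S_\Q}\T\Sp^{\mathcal O}$ be the category of orthogonal
$\T$--spectra on a complete universe, with the rational model structure
\cite[Theorem IV.6.3]{MM02}, \cite[Section 5]{Bar09}. Its cofibrations are the
stable cofibrations, and its weak equivalences are the maps that are
isomorphisms on $\pi_*^H(-)\otimes\Q$ for all closed subgroups $H$. It is a
symmetric monoidal model category with cofibrant unit. Put
\[
\cC=\cM_\infty .
\]
This is the rationalization of the $\infty$--category $\Sp^\T$ of genuine
$\T$--spectra. Let $\cF$ be the family of finite subgroups, and
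$E\cF_+\to S^0\to\etf$ the usual cofibre sequence. We omit $\Sigma^\infty$ from
the notation, and use the following standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item The orbits $\T/H_+$ are compact, dualizable generators of $\cC$, and
$[\T/H_+,X]_*=\pi_*^H(X)\otimes\Q$ \cite[Chapters I and III]{LMS}.
\item The groups $\pi_*^\T(\etf)$ are the non-equivariant stable stems
\cite[Section II.9]{LMS}.
\item The group $\pi_*^{C_m}(S^0)\otimes\Q$ is concentrated in degree $0$,
where it is the rational Burnside ring. Sending a $C_m$--map
$g\colon S^V\to S^V$ to $(\deg g^{C_n})_{n\mid m}$ identifies it with
$\prod_{n\mid m}\Q$ \cite[Chapter V]{LMS}, \cite[Appendix A]{GM95}.
\item Consider a symmetric monoidal left adjoint from based $\T$--spaces to a
presentably symmetric monoidal $\infty$--category. If it takes representation
spheres to invertible objects, then it extends along $\Sigma^\infty$ to a
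symmetric monoidal left adjoint on $\Sp^\T$ \cite[Corollary C.7]{GM23}.
\end{enumerate}

Let $\cL=\Fun(B\T,D(\Q))$ be the $\infty$--category of rational complexes with
$\T$--action, with the pointwise tensor product. For a $\T$--space $Z$ we have
\begin{equation}\label{eq:borel}
[C_*(Z;\Q),\unit]_*=H^{-*}(E\T\times_\T Z;\Q).
\end{equation}
In particular $[\unit,\unit]_*=\Q[c]$. We use Lemma \ref{lem:morita}(2) to
identify $\thick(\unit)\subset\cL$ with $\Perf(\Lambda)$. This is a familiar
form of Koszul duality; compare \cite{GS11}.

Based $\T$--spaces are presheaves of based spaces on the orbit category, and
taking $C_n$--fixed points is evaluation at $\T/C_n$. Hence the functor
\[
Z\longmapsto\widetilde C_*(Z^{C_n};\Q)\in\cL
\]
is symmetric monoidal and preserves colimits. It takes a representation sphere
to an object whose underlying complex is a shift of $\Q$, and such an object is
invertible. By (T4) it extends to $\Sp^\T$. Since $\cL$ is rational, we obtain
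a symmetric monoidal left adjoint $F_n\colon\cC\to\cL$.

\begin{lemma}\label{lem:orbits}
The object $F_n(\T/C_{m+})$ is equivalent to $\Sigma\kappa$ if $n$ divides $m$,
and is zero otherwise.
\end{lemma}

\begin{proof}
The $C_n$--fixed set of $\T/C_m$ is empty unless $n$ divides $m$, and in that
case $F_n(\T/C_{m+})$ is $M=C_*(\T/C_m;\Q)$. The homology of $M$ is $\Q$ in
degrees $0$ and $1$. As $B\T$ is simply connected, the Postnikov sequence of
$M$ has the form $\Sigma\unit\to M\to\unit$, so $M\in\Perf(\Lambda)$. By
\eqref{eq:borel}, $\pi_*M^\vee=H^{-*}(BC_m;\Q)=\Q$. Therefore
$M^\vee\simeq\kappa$ and $M\simeq\Sigma\kappa$.
\end{proof}

\begin{proposition}\label{prop:spectra}
The category $\cC$ and the set $K=\{\T/C_{m+}\mid m\geqslant1\}$ satisfy
\textup{(R1)--(R3)}. Hence $\cC\simeq\Ind(\cR_0)$.
\end{proposition}

\begin{proof}
The product $\T/C_m\times\T/C_n$ is a finite $\T$--complex with finite
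isotropy. Together with (T1), this gives (R1).

For (R2) take $L=\etf$. The fibre $E\cF_+$ is built from cells in $K$, and
$\etf$ is $C_m$--contractible for every $m$. By (T2) we have $[\unit,L]_*=\Q$.

By (T1) and Lemma \ref{lem:orbits}, each $F_n$ takes compact objects into
$\Perf(\Lambda)$. We thus have a tensor functor
$F=(F_n)_n\colon\cC^\omega\to\cB$ with
\[
F(\T/C_{m+})\simeq\bigoplus_{n\mid m}\Sigma\kappa_n .
\]
These objects generate $\cJ$. It remains to examine the map
\[
\pi_*^{C_m}(S^0)\otimes\Q=[\T/C_{m+},\unit]_*\lra[F(\T/C_{m+}),\unit]_*
=\prod_{n\mid m}H^{-*}(BC_m;\Q).
\]
Both sides are concentrated in degree $0$. A class in a factor
$H^0(BC_m;\Q)=\Q$ is read off by forgetting the action and restricting to the
identity coset of $\T/C_m$.

An element of $\pi_0^{C_m}(S^0)$ is represented by a $\T$--map
$f\colon\T/C_{m+}\wedge S^V\to S^V$, for some representation $V$ of $\T$. Let
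$g\colon S^V\to S^V$ be the restriction of $f$ to the identity coset. The
functor $F_n$ takes our element to the map on chains induced by $f^{C_n}$,
tensored with the inverse of $\widetilde C_*((S^V)^{C_n};\Q)$. For $n\mid m$
its class in $\Q$ is therefore $\deg g^{C_n}$. So the map in question is the
isomorphism of (T3), and (R3) holds.
\end{proof}

\subsection{Recognizing the algebraic model}\label{subsec:algebra}

On this side the functor to $\cB$ is already present in the definition of the
objects. The assignment
\[
(N,U,\beta)\longmapsto e_nN
\]
is a strong symmetric monoidal functor from $d\cA$ to differential graded
$\Q[c]$--modules, and it preserves colimits and quasi-isomorphisms. It takes
dualizable objects of $\cA$ to dualizable graded modules, which are finitely
generated and projective. It is therefore a left Quillen functor from $\dAd$ to
the projective model structure, and induces a symmetric monoidal left adjoint
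$F'_n\colon\cD\to D(\Q[c])$. We use Lemma \ref{lem:morita}(2) to identify
$\thick(\unit)\subset D(\Q[c])$ with $\Perf(\Lambda)$. The module $\Q$ then
corresponds to $\kappa$.

\begin{proposition}\label{prop:algebra}
The category $\cD$ and the set $K=\{\tau_n\mid n\geqslant1\}$ satisfy
\textup{(R1)--(R3)}. Hence $\cD\simeq\Ind(\cR_0)$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:unit} and \ref{lem:cells} give (R1).

For (R2) take $L=(t\to t\otimes\Q)$, with the identity as structure map. The
map $S^0\to L$ is injective with cokernel $(t/\OF\to0)$. This is a direct sum
of increasing unions of finite extensions of shifts of the $\tau_n$, so it lies
in $\Loc(K)$. We have $[\tau_n,L]_*=0$ by Lemma \ref{lem:cells}(2), and
$[S^0,L]_*=H_*h(L)=\Q$ by Lemma \ref{lem:unit}.

The functor $F'_n$ takes $\tau_n$ to $\kappa$ and the other $\tau_m$ to zero.
So we have a tensor functor $F'=(F'_n)_n\colon\cD^\omega\to\cB$ with
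$F'\tau_n=\kappa_n$, and these objects generate $\cJ$. Since $F'$ preserves
duals and $\tau_n^\vee\simeq\Sigma\tau_n$, the map
$[\tau_n,S^0]_*\to[\kappa_n,\unit]_*$ is a shift of
\[
[S^0,\tau_n]_*\lra[\unit,\kappa_n]_* .
\]
By Lemma \ref{lem:unit} the source is $\Q$, spanned by the quotient map
$S^0\to\tau_n$. The functor $F'$ takes this to the quotient map
$\Q[c]\to\Q$ in the $n$th factor, which spans the target. This proves (R3).
\end{proof}

Putting the two propositions together gives the comparison.

\begin{theorem}\label{thm:infinity}
There is an equivalence $\cC\simeq\cD$ of symmetric monoidal
$\infty$--categories. It takes $\T/C_{m+}$ to
$\bigoplus_{n\mid m}\Sigma\tau_n$.
\end{theorem}

\begin{proof}
Both categories are equivalent to $\Ind(\cR_0)$, and both of the named objects
correspond to $(\bigoplus_{n\mid m}\Sigma\kappa_n,0)$.
\end{proof}

\section{Monoidal Quillen equivalences}\label{sec:monoidal}

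Theorem \ref{thm:infinity} already gives the statement about homotopy
categories. It remains to express it by Quillen equivalences, and for this no
further equivariant input is needed.

\subsection{Combinatorial models}

The general result that we use is the following.

\begin{theorem}[{Arakawa \cite[Theorem A]{Ara26}}]\label{thm:arakawa}
Let $\cN$ and $\cN'$ be combinatorial symmetric monoidal model categories with
cofibrant units. If $\cN_\infty$ and $\cN'_\infty$ are equivalent as symmetric
monoidal $\infty$--categories, then $\cN$ and $\cN'$ are joined by a finite
zig-zag of strong symmetric monoidal left Quillen equivalences between model
categories of the same kind.
\end{theorem}

To be precise, the second half of Arakawa's Theorem A concerns the category of
combinatorial symmetric monoidal model categories and strong symmetric monoidal
left Quillen equivalences. It says that the localization of this category is
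the $\infty$--groupoid of presentably symmetric monoidal $\infty$--categories.
We need only the resulting bijection on components. Arakawa allows units that
are not cofibrant, but Muro's construction \cite{Mur15} makes them cofibrant
functorially, without changing the monoidal categories or the weak equivalences
\cite[Section 1]{Ara26}.

The model category $\dAd$ is combinatorial. The category $\cM$ is built from
topological spaces and is not, so we replace it by a category of presheaves.
The method is Dugger's \cite{Dug01}; see \cite{NS17, BC} for monoidal versions.

\begin{lemma}\label{lem:combinatorial}
There is a combinatorial symmetric monoidal model category $\cP$ with cofibrant
unit, and a strong symmetric monoidal left Quillen equivalence $\cP\to\cM$.
\end{lemma}

\begin{proof}
The singular complexes of its mapping spaces make $\cM$ a simplicial symmetric
monoidal model category. Choose a cofibrant and fibrant representative for each
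equivalence class of compact objects of $\cC$. Let $\cG$ be the full simplicial
subcategory of $\cM$ on all iterated smash products of these representatives
and the unit. It is small and symmetric monoidal, and its objects are cofibrant
in $\cM$ and compact in $\cC$.

Let $\cP_0$ be the category of simplicial functors from $\cG^{op}$ to
simplicial sets, with the projective model structure and the Day convolution
product. It is combinatorial, simplicial and left proper. Its generating
cofibrations and acyclic cofibrations are those of simplicial sets tensored
with representable functors, so they have cofibrant domains. The unit is
representable, and so is the convolution of two representable functors. Thus
$\cP_0$ is a symmetric monoidal model category with cofibrant unit. The
inclusion of $\cG$ extends to a strong symmetric monoidal left adjoint
$\lambda\colon\cP_0\to\cM$, whose right adjoint is $\rho(X)=\Map(-,X)$. Since
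the objects of $\cG$ are cofibrant, this is a Quillen pair.

We claim that the derived counit is an equivalence. If $X$ is one of the chosen
representatives, then $X$ is fibrant, $\rho X$ is representable and hence
cofibrant, and $\lambda\rho X\cong X$. So the claim holds on compact objects.
The derived functor of $\rho$ preserves filtered colimits, because its value at
$g\in\cG$ is $\Map_{\cC}(g,-)$ and $g$ is compact. Every object of $\cC$ is a
filtered colimit of compact objects, and the claim follows.

Thus $\lambda$ exhibits $\cC$ as an accessible symmetric monoidal localization
of $(\cP_0)_\infty$. For a model category with the properties listed for
$\cP_0$, any such localization is presented by a symmetric monoidal model
structure with the same cofibrations and the local equivalences as weak
equivalences \cite[Proposition 2.3]{NS17}. This structure is again
combinatorial, with generating acyclic cofibrations whose domains are
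cofibrant. Call it $\cP$. On those generators $\lambda$ agrees with its derived
functor, so it takes them to acyclic cofibrations. Hence
$\lambda\colon\cP\to\cM$ is a left Quillen functor. It induces an equivalence
$\cP_\infty\simeq\cC$, and so is a Quillen equivalence.
\end{proof}

\subsection{Completing the classification}

\begin{theorem}\label{thm:main}
The model categories $L_{S_\Q}\T\Sp^{\mathcal O}$ and $\dAd$ are joined by a
zig-zag of Quillen equivalences between symmetric monoidal model categories
with cofibrant units, in which every left adjoint is strong symmetric monoidal.
In particular, the homotopy category of rational $\T$--spectra is equivalent to
$D(\cA)$ as a symmetric monoidal category.
\end{theorem}

\begin{proof}
Lemma \ref{lem:combinatorial} gives the first step
$L_{S_\Q}\T\Sp^{\mathcal O}\leftarrow\cP$. By Theorem \ref{thm:infinity} there
are symmetric monoidal equivalences $\cP_\infty\simeq\cC\simeq(\dAd)_\infty$.
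Both $\cP$ and $\dAd$ are combinatorial with cofibrant unit, so Theorem
\ref{thm:arakawa} supplies the remaining steps.
\end{proof}

\end{document}
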